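\documentclass[aps,prd,preprint,nofootinbib]{revtex4}
\usepackage{amsmath}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bv}[1]{\mathbf{#1}}

\begin{document}

\title{How Much Heat Can Weakly Interacting Massive Particles Carry in the Sun?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Captured WIMPs affect the Sun most at the Knudsen transition, where their heat transport has been known only from fits to simulations. We treat this regime analytically, for a uniform harmonic core and to first order in the temperature contrast. For WIMPs much heavier than their targets we solve the transport equation exactly, for any scattering law, mean free path and radial temperature profile. Such WIMPs never conduct better than a medium of conductivity $Cn_\chi T_c/(m_\chi\omega)$, where $\omega$ is the orbital frequency, and the best constant is $C=5/(8\sqrt3)$. For constant cross sections we prove $C<0.46$ at every mass and composition, and we bound the transport from both sides across the transition. With no free parameter, our formulas match the published spin--dependent fits for 3--20 GeV within 5\%, and they extend to the masses where simulations have not converged. At fixed solar structure, the $^8$B neutrino flux changes by at most about 10\%, 3\% and 0.4\% for masses of 30, 50 and 100 GeV, whatever the size of the cross section.
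\end{abstract}

\maketitle

\section{Introduction}

Dark matter particles that scatter on nuclei collect at the center of the Sun. If they do not annihilate, they may become numerous enough to carry part of the solar luminosity \cite{SP}. Neutrino fluxes and oscillation frequencies then become possible probes of weakly interacting massive particles (WIMPs) \cite{Lopes}.

Bottino {\it et al.} \cite{Bottino} asked how large this effect can be for masses $m_\chi\geq30$ GeV. After maximizing over a constant cross section, they found changes of at most 4.5\% in the $^8$B flux and 0.4\% in the squared sound speed. Later studies turned to lighter particles, to self--interactions, and to cross sections that depend on velocity or momentum \cite{FS,Taoso,VS,VSS}.

All such estimates depend on the treatment of heat transport. The relevant parameter is the Knudsen number $K=l_\chi/r_\chi$, the ratio of the mean free path to the radius of the WIMP cloud. Gould and Raffelt solved the limit $K\to0$ \cite{GR1}. For $K\to\infty$ one has the isothermal approximation of Spergel and Press (SP) \cite{SP}, which simulations show to be too large by a factor of two or three \cite{Nauenberg,GR2}. The maximum lies between these limits. In Ref.~\cite{Bottino} it was obtained by dividing the conductive luminosity by $1+(K/K_0)^2$, with the empirical value $K_0=0.4$.

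The best description now available is due to Banks {\it et al.} \cite{Banks1,Banks2}, who fit Monte Carlo results with
\be
L_\chi=\frac{{\cal A}}{1+(K_0/K)^2}\,L_{\rm SP}.
\label{fit}
\ee
Ref.~\cite{Banks1} describes the transition as analytically intractable. The solar values of ${\cal A}$ and $K_0$ in Ref.~\cite{Banks2} stop at 20 GeV, because the simulations did not converge at higher masses. That is, they stop below the range considered in Ref.~\cite{Bottino}. The evolution of the captured population has also been followed numerically with the Boltzmann equation \cite{Lin}.

In this paper we derive the transport across the transition, and we replace the empirical maximum by a proven ceiling. The tools are classical. Complementary variational principles are known in kinetic theory \cite{Cercignani} and for nonreversible Markov processes \cite{GL}. Hermite expansions and continued fractions are standard for the Kramers equation \cite{Risken}, and moment methods are standard for harmonic traps \cite{GO}. A trapped Brownian particle in a temperature gradient was treated at large friction in Ref.~\cite{Ford}. To our knowledge, the solution of Section III and the bounds of Sections IV and VI are new.

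The paper is arranged as follows. Section II sets up the transport problem. Section III solves it for heavy WIMPs, and Section IV treats arbitrary masses. In Section V we insert the largest number of WIMPs that the Sun can hold, and in Section VI we bound their effect on solar observables. Conclusions are drawn in Section VII. The collision integrals are collected in the Appendix.

\section{WIMP energy transport}

We set $k_B=1$. A population of $N_\chi$ thermalized WIMPs has density
\be
n_\chi(r)=\frac{N_\chi}{\pi^{3/2}r_\chi^3}\,e^{-r^2/r_\chi^2},\qquad
r_\chi^2=\frac{2T_c}{m_\chi\omega^2},\qquad \omega^2=\frac{4\pi G\rho_c}{3},
\ee
where $T_c$ and $\rho_c$ are the central temperature and density. We make three assumptions throughout:
\begin{itemize}
\item[(a)] the WIMPs are in a steady state and scatter elastically on Maxwellian targets;
\item[(b)] the potential is harmonic and the target densities are uniform across the cloud;
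\item[(c)] the temperature contrast $\theta(r)=T(r)/T_c-1$ is kept to first order.
\end{itemize}
Assumptions (b) and (c) improve as the mass grows. At 30 GeV one has $r_\chi\simeq0.02R_\odot$ and $|\theta(r_\chi)|\simeq1\%$. No assumption is made on $K$.

We measure times in units of $1/\omega$ and velocities in units of $\sqrt{T_c/m_\chi}$. The equilibrium distribution $f_0$ is then a standard Gaussian in position $\bv x$ and velocity $\bv v$. We write $\av{\cdot}$ for averages over $f_0$, and $\av{\cdot}_v$ for averages over velocity alone. For the distribution $f_0(1+h)$, the Boltzmann equation becomes
\be
Ah+S(h-g)=0,\qquad A=\bv v\cdot\nabla_x-\bv x\cdot\nabla_v,\qquad
g=\tfrac12\,\theta\,(v^2-3).
\label{BE}
\ee
Here $-f_0S\psi$ is the collision term for $f_0\psi$. The combination $h-g$ appears because collisions preserve the Maxwellian at the local temperature, $f_0(1+g)$.

The operator $A$ is antisymmetric and reverses parity under $\bv v\to-\bv v$. The operator $S$ preserves parity, is rotation invariant, and annihilates functions of $\bv x$. By detailed balance it is symmetric, and $D(\psi)\equiv\av{\psi S\psi}\geq0$. For a function $p$ with $\av p_v=0$,
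\be
\av{pS^{-1}p}=\sup_\psi\,\av{p\psi}^2/D(\psi).
\label{inverse}
\ee

The WIMP luminosity follows from the heat absorbed in collisions:
\be
\frac{dL_\chi}{dr}=4\pi r^2n_\chi T_c\,\omega\,H,\qquad
H=\av{\tfrac12v^2S(g-h)}_v .
\ee
We measure the strength of the transport by the dimensionless entropy production
\be
\Sigma(\theta)=\av{\theta H}=\av{gS(g-h)}
=-\frac{1}{N_\chi T_c^2\omega}\int L_\chi\frac{dT}{dr}\,dr .
\ee
An ordinary conductor of conductivity $k\,n_\chi T_c/(m_\chi\omega)$ has $\Sigma=k\av{|\nabla\theta|^2}$. We therefore call $C$ a {\it ceiling} if
\be
\Sigma(\theta)\leq C\av{|\nabla\theta|^2}\qquad\text{for every radial profile }\theta .
\label{ceiling}
\ee
This compares quadratic forms, not luminosities at each radius. It is the comparison needed in Section VI.

Split $h$ into even and odd parts $h_\pm$, and put $u=g-h_+$. Equation (\ref{BE}) becomes
\be
Su=Ah_-,\qquad Sh_-=-Ah_+ .
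\label{parity}
\ee
For a second profile, whose quantities carry a prime, these equations give
\be
\av{\theta'H}=\av{u'Su}+\av{h_+'Ah_-}=\av{u'Su}+\av{h_-'Sh_-}.
\label{onsager}
\ee
The response is thus symmetric, and $\Sigma=D(u)+D(h_-)\geq0$. Moreover, for any even $\phi$ and any odd $\psi$ with $\av{A\psi}_v=0$,
\begin{align}
\Sigma&\leq D(g-\phi)+\av{A\phi\,S^{-1}A\phi},\label{upper}\\
\Sigma&\geq-2\av{\psi Ag}-D(\psi)-\av{A\psi\,S^{-1}A\psi}.\label{lower}
\end{align}
To prove (\ref{upper}), set $\phi=h_++\eta$. By (\ref{parity}), the right side equals $\Sigma$ at $\eta=0$. Its linear term is $-2\av{\eta Ah_-}-2\av{h_-A\eta}=0$, and its quadratic term is nonnegative. To prove (\ref{lower}), set $\psi=h_-+\eta$. At $\eta=0$ the right side is $2\Sigma-D(h_-)-D(u)=\Sigma$. Its linear term is $2\av{\eta A(-g+h_++u)}=0$, and its quadratic term is nonpositive.

Two devices will shorten the algebra. First, we expand the profile in Laguerre polynomials:
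\be
\theta=\sum_{n=0,2,4,\dots}\theta_n,\qquad \theta_n\propto L^{(1/2)}_{n/2}(r^2/r_\chi^2).
\ee
The modes are orthogonal, as are their gradients. They obey $(\bv x\cdot\nabla-\nabla^2)\theta_n=n\theta_n$, so that $\av{|\nabla\theta_n|^2}=n\av{\theta_n^2}$. The constant mode carries no heat, and $\theta_2$ is the parabolic profile.

Second, we describe a polynomial by its {\it symbol}. This is obtained by expanding in the Hermite polynomials ${\rm He}_j$ of each Cartesian variable $y$, and replacing ${\rm He}_j(y)$ by $y^j$. Multiplication by $y$ becomes $y+\partial_y$, so $A$ keeps its form on symbols. The symbol of $\theta_n$ is proportional to $|\bv x|^n$, and that of $v^2-3$ is $v^2$.

\section{Heavy WIMPs}

Let the target masses $m_i$ be much smaller than $m_\chi$. Each collision then changes the velocity only slightly. For any cross section with finite thermal moments, $S$ tends to the Fokker--Planck operator \cite{Risken,AH}
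\be
S=\gamma\,(\bv v\cdot\nabla_v-\nabla_v^2),
\ee
with relative corrections of order $m_i/m_\chi$. All the particle physics is contained in $\gamma$, the momentum relaxation rate in units of $\omega$. In this limit the following results hold.

{\it i) For any radial temperature profile and any $\gamma$, the luminosity is}
\be
L_\chi(r)=-4\pi r^2\,\frac{n_\chi(r)T_c^2}{m_\chi\omega}\sum_{n\geq2}k_n\frac{d\theta_n}{dr},\qquad
k_n=\frac{\gamma\,(9-4y_4)}{6\gamma^2+3n+2(n-1)y_4},
\label{exact}
\ee
{\it where $y_4$ is given by the finite continued fraction}
\be
y_{n+2}=1,\qquad y_j=\left[1+\frac{(n+2-j)\,y_{j+1}}{j\gamma^2}\right]^{-1}.
\label{cf}
\ee
{\it In particular,}
\be
k_2=\frac{5\gamma}{6\gamma^2+8},\qquad
k_4=\frac{5\gamma\,(10\gamma^2+11)}{6\,(10\gamma^4+37\gamma^2+16)}.
\label{k2}
\ee

{\it ii) One has $k_n\leq k_2$ for all $n$ and $\gamma$. The smallest ceiling valid for all $\gamma$ is}
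\be
C=\frac{5}{8\sqrt3}\simeq0.361 ,
\label{sharp}
\ee
{\it and it is attained by the parabolic profile at $\gamma=2/\sqrt3$.}

To derive {\it i)}, take one mode and work with symbols. Then $S=\gamma\,\bv v\cdot\nabla_v$, $g=\theta_nv^2/2$ and $Sg=2\gamma g$. Since $A+S$ is now of first order, Eq.~(\ref{BE}) is solved along its characteristics:
\be
h=2\gamma\int_0^\infty g(c\bv x-s\bv v,\;s\bv x+\dot s\bv v)\,dt,
\ee
where $\dot c=-s$, $\dot s=c-\gamma s$, $c(0)=1$ and $s(0)=0$.

The absorbed heat is $H=\gamma\av{(v^2-3)(g-h)}_v$. On symbols this is $\gamma\nabla_v^2(g-h)$ at $\bv v=0$. The symbol of $\theta_n$ obeys $\bv x\cdot\nabla\theta_n=n\theta_n$ and $x^2\nabla^2\theta_n=n(n+1)\theta_n$. Hence $H=\lambda_n\theta_n$, with
\be
\lambda_n=3\gamma-\gamma^2\int_0^\infty\left[6c^n\dot s^2-4nc^{n-1}s^2\dot s+n(n+1)c^{n-2}s^4\right]dt .
\label{lambda}
\ee
Since $\nabla\cdot(n_\chi\nabla\theta_n)=-n\,n_\chi\theta_n$, the luminosity has the form (\ref{exact}) with $k_n=\lambda_n/n$.

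Define $I_j=\int_0^\infty s^jc^{n+2-j}dt$. Integrating the time derivative of $s^jc^{n+2-j}$ gives
\be
(n+2)I_1=1,\qquad jI_{j-1}=j\gamma I_j+(n+2-j)I_{j+1}\quad(1\leq j\leq n+2).
\label{rec}
\ee
Because $I_{n+2}>0$, all the $I_j$ are positive, and the ratios $y_j=\gamma I_j/I_{j-1}$ satisfy (\ref{cf}). The integral in (\ref{lambda}) equals
\[
6(I_0-2\gamma I_1+\gamma^2I_2)-4n(I_2-\gamma I_3)+n(n+1)I_4 .
\]
We write the first term of (\ref{lambda}) as $3\gamma(n+2)I_1$, and eliminate $I_0$, $I_1$, $I_2$ with (\ref{rec}). The result is
\[
\frac{\lambda_n}{n}=\frac{\gamma(n+2)}{6}\,(9I_3-4\gamma I_4),\qquad
\frac1{n+2}=I_1=\left(\gamma^2+\frac n2\right)I_3+\frac{\gamma(n-1)}{3}I_4 ,
\]
which is (\ref{exact}).

For {\it ii)}, let $n\geq4$. The difference $k_2-k_n$ has the sign of
\[
15n-72+(10n+22)y_4-24\gamma^2(1-y_4).
\]
From (\ref{cf}), $\gamma^2(1-y_4)=(n-2)y_4y_5/4\leq(n-2)y_4/4$. The expression is therefore at least $15n-72+(4n+34)y_4$. This is positive for $n\geq6$. It is also positive for $n=4$, where $y_4=(10\gamma^2+2)/(10\gamma^2+7)\geq2/7$. Thus $\Sigma=\sum_nk_n\av{|\nabla\theta_n|^2}\leq k_2\av{|\nabla\theta|^2}$, and maximizing $k_2$ gives (\ref{sharp}).

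These results explain the empirical prescriptions. The SP approximation keeps only the first term of (\ref{lambda}), so that $k_2^{\rm SP}=3\gamma/2$. The exact value at small $\gamma$ is $5\gamma/8$. For a parabolic profile the correction factor is therefore
\be
{\cal A}=5/12 .
\ee
The Lorentzian dependence on $K$ is also exact for this profile. For a constant cross section on a single species, Eq.~(\ref{gamma}) below places the transition at
\be
K_0=\frac{4}{\sqrt{3\pi}}\sqrt{\frac{m_i}{m_\chi}} .
\ee
So $K_0$ is not universal. For scattering on hydrogen, the conductive prescription with $K_0=0.4$ overstates the peak conductivity by a factor of about 1.7 at 30 GeV and 3.2 at 100 GeV. At long mean free path the error is the square of this factor.

\section{WIMPs of arbitrary mass}

With coherent scattering, oxygen and iron are important targets, and they are not light compared with the WIMP. We now keep the full collision operator. Four velocity polynomials will enter:
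\[
p_1=v^2-3,\qquad p_2=v_xv_y,\qquad p_3=v_x(v^2-5),\qquad p_4=v^4-10v^2+15 .
\]
To each we associate a rate and a time,
\be
\nu_j=\frac{D(p_j)}{\av{p_j^2}},\qquad \tau_j=\frac{\av{p_jS^{-1}p_j}}{\av{p_j^2}} .
\ee
By (\ref{inverse}), $\nu_j\tau_j\geq1$, with equality when $p_j$ is an eigenfunction of $S$. We also define
\be
\kappa=\frac52\,\tau_3,\qquad
\frac1{k_K}=\frac{4}{3\nu_1}+\frac{16}{15\nu_2}+\frac{8}{5\nu_4}.
\ee

\subsection{General interactions}

{\it iii) For the parabolic profile, the effective conductivity $\bar k=\Sigma/\av{|\nabla\theta|^2}$ satisfies}
\be
\frac{2}{5\tau_3}+\frac{4}{3\nu_1}+\frac{16}{15\nu_2}+\frac{8}{5\nu_4}
\;\leq\;\frac1{\bar k}\;\leq\;
\frac25\nu_3+\frac43\tau_1+\frac{16}{15}\tau_2+\frac85\tau_4 .
\label{two}
\ee
{\it The two sides differ by at most the factor $\max_j\nu_j\tau_j$, at every Knudsen number.}

{\it iv) A ceiling for all profiles is}
\be
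C=\tfrac12\sqrt{\kappa\,\max(k_K,\,3\nu_1/8)} .
\label{general}
\ee
{\it It does not change when all cross sections are multiplied by a common factor.}

For the proofs we use the symbols $X=x^2$, $V=v^2$, $W=\bv x\cdot\bv v$ and $P=W^2-XV/3$. The functions with symbols $XV$, $P$, $VW$ and $V^2$ have mean squares 36, 20, 30 and 120. Their velocity dependence is of the type of $p_1$, $p_2$, $p_3$ and $p_4$, respectively. Their position dependences are mutually orthogonal, so neither $S$ nor $S^{-1}$ produces cross terms between them.

Take $\theta=X/2$, for which $g=XV/4$ and $\av{|\nabla\theta|^2}=3$. We have
\[
Ag=\tfrac12(VW-XW),\qquad A(VW)=V^2-\tfrac53XV-2P .
\]
The choice $\psi=-\alpha VW$ in (\ref{lower}) gives
\[
\Sigma\geq30\alpha-\alpha^2(30\nu_3+100\tau_1+80\tau_2+120\tau_4).
\]
Maximizing over $\alpha$ proves the right inequality in (\ref{two}).

For the upper bounds we use the conservation of energy and angular momentum along orbits. The symbols $X+V$ and $XV-W^2$ are annihilated by $A$, and so is
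\[
J=\tfrac18c_4(X+V)^2+\tfrac38c_2(XV-W^2).
\]
Put $c_1=1-c_2-c_4$. Up to a function of $\bv x$, we have $g-J=\frac14c_1XV+\frac38c_2P-\frac18c_4V^2$. Hence
\be
\tfrac13D(g-J)=\tfrac34\nu_1c_1^2+\tfrac{15}{16}\nu_2c_2^2+\tfrac58\nu_4c_4^2 ,
\label{trial}
\ee
and the minimum of this expression is $k_K$.

For a general profile, drop the constant mode and scale the minimizing $J$ to the amplitude of $\theta_2$. In (\ref{upper}) take the function
\[
\phi=(1-s_2)J+\tfrac12\vartheta\,(v^2-3)+\mu(\bv x),\qquad \vartheta=\sum_{n\geq2}s_n\theta_n ,
\]
with free constants $s_n$. We choose $\nabla\mu=\vartheta\bv x-\nabla\vartheta$, which is possible because this field is radial. Then $A\phi=\frac12(v^2-5)\,\bv v\cdot\nabla\vartheta$, and the second term of (\ref{upper}) is $\kappa\av{|\nabla\vartheta|^2}$.

The first term is also diagonal in $n$. Indeed, the part of (\ref{trial}) that depends on velocity is at most quadratic in $\bv x$, so it is orthogonal to $\theta_n$ for $n\geq4$. Let $b_2=k_K$, and let $b_n=3\nu_1/(2n)$ for $n\geq4$. We obtain
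\[
\Sigma\leq\sum_n\left[s_n^2\kappa+(1-s_n)^2b_n\right]\av{|\nabla\theta_n|^2},
\]
and minimizing over each $s_n$ gives
\be
\Sigma\leq\sum_n\frac{\av{|\nabla\theta_n|^2}}{1/\kappa+1/b_n}.
\label{harm}
\ee
The term $n=2$ is the left inequality in (\ref{two}). Statement {\it iv)} follows from $(1/\kappa+1/b_n)^{-1}\leq\frac12\sqrt{\kappa b_n}$.

When $\sigma\propto1/v_{\rm rel}$ (Maxwell molecules), the $p_j$ are eigenfunctions, and (\ref{two}) is an equality at every mass ratio. The same is true in the heavy limit. There $\nu_j=(2,2,3,4)\gamma$, and (\ref{two}) gives $1/\bar k=6\gamma/5+8/(5\gamma)$. This confirms (\ref{k2}) by a different method.

The ceiling can be made explicit. Put $a_i=m_\chi/(m_\chi+m_i)$ and $b_i=1-a_i$; from now on $b$ denotes only this mass fraction. Let $\Gamma_i$ be the product of $v_{\rm rel}$ and the momentum--transfer cross section on species $i$. Let $[\,\cdot\,]_5$ be the thermal average with an extra weight $v_{\rm rel}^2$. The Appendix shows that (\ref{ceiling}) holds with
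\be
C^2=\max_i\frac{5}{16a_i}\,[\Gamma_i]_5\,[1/\Gamma_i]_5 ,
\label{shape}
\ee
even if the WIMPs also scatter on each other. The product of averages is 1.13 for cross sections proportional to $v_{\rm rel}^{-2}$ or $q^{-2}$, where $q$ is the momentum transfer. It is 3.40 for $v_{\rm rel}^2$ or $q^2$. It diverges for fourth powers, for which one must use (\ref{sharp}) or (\ref{general}).

\subsection{Constant cross sections}

For isotropic scattering with constant cross sections $\sigma_i$, on targets of number density $n_i$, the relaxation rates are
\be
\gamma_i=\frac{8\sqrt{b_i}}{3\sqrt\pi}\;n_i\sigma_ir_\chi .
\label{gamma}
\ee
For a single species $n_i\sigma_ir_\chi=1/K$. We define
\begin{align}
\nu_1^{(d)}&=\sum_i2\gamma_ia_i, &
\nu_3^{(d)}&=\sum_i\gamma_i\left(3a_i^2+\tfrac{4d}{15}a_ib_i+\tfrac{e_d}{10}b_i^2\right),\nonumber\\
\nu_2^{(d)}&=\sum_i\gamma_i\left(2a_i+\tfrac d5b_i\right), &
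\nu_4^{(d)}&=\sum_i4\gamma_ia_i\left(a_i^2+\tfrac{2d}{15}a_ib_i+\tfrac{e_d}{10}b_i^2\right),
\label{rates}
\end{align}
where $e_d=9,10,13$ for $d=4,5,6$. The Appendix proves that
\be
\nu_j=\nu_j^{(6)},\qquad
\tau_j\leq\frac{32}{9\pi}\,\frac{\nu_j^{(4)}}{\big(\nu_j^{(5)}\big)^2},
\label{tau}
\ee
and deduces the following statement.

{\it v) For constant cross sections, any WIMP mass and any mixture of targets, Eq.~(\ref{ceiling}) holds with $C=0.46$. The explicit bounds obtained from (\ref{two}) and (\ref{tau}) differ by less than a factor 1.37. If no target is heavier than the WIMP, they differ by less than a factor 1.22.}

By {\it ii)}, the constant 0.46 cannot be lowered below 0.361.

The value $\bar k=(\frac25\nu_3+1/k_K)^{-1}$ lies between the two bounds. It has exactly the form (\ref{fit}), with
\be
{\cal A}=\frac{4k_K}{3\nu_1},\qquad K_0=K\sqrt{\tfrac25\,\nu_3k_K}.
\label{pred}
\ee
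Both quantities are independent of the overall size of the cross section. Table~\ref{tabMC} compares them with the published fits for hydrogen. All entries agree within 5\%, including the fall of $K_0$ with mass. At 3 and 5 GeV the differences exceed the quoted fit errors. This is to be expected, since the simulations use the real solar profiles and the cloud is then too wide for assumption (b) to be accurate.

\begin{table}
\caption{\label{tabMC}Parameters of Eq.~(\ref{fit}) for spin--dependent scattering on hydrogen. The Monte Carlo values are from Table I of Ref.~\cite{Banks2}.}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$m_\chi$ (GeV)&${\cal A}$, Eq.~(\ref{pred})&${\cal A}$, Monte Carlo&$K_0$, Eq.~(\ref{pred})&$K_0$, Monte Carlo\\ \hline
3&0.412&0.427(3)&0.463&0.480(2)\\
5&0.412&0.418(5)&0.420&0.441(3)\\
10&0.414&0.412(11)&0.341&0.350(6)\\
20&0.415&0.418(15)&0.260&0.271(12)\\
30&0.415&--&0.218&--\\
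100&0.416&--&0.124&--
\end{tabular}
\end{ruledtabular}
\end{table}

\section{The number of WIMPs and the central conductivity}

The Sun cannot capture more WIMPs than pass through it. We take this geometric rate, and its inputs, from Ref.~\cite{Bottino}:\footnote{We omit a factor $M_i/m_i$ printed there, since the geometric rate does not depend on the number of targets.}
\be
\Gamma_{\rm sat}=\sqrt{\frac{8}{3\pi}}\,\frac{\rho_l\bar v}{m_\chi}
\left(1.77+\frac{3v_{\rm esc}^2}{2\bar v^2}\right)0.75\,\pi R_\odot^2 .
\ee
The inputs are $\rho_l=0.3$ GeV cm$^{-3}$, $\bar v=270$ km s$^{-1}$ and $v_{\rm esc}=618$ km s$^{-1}$. Over 4.5 Gyr this gives
\be
N_\chi\leq3.9\times10^{45}\,(30\ {\rm GeV}/m_\chi).
\ee
Annihilation and evaporation can only lower this number.

From the same source we take $T_c=1.57\times10^7$ K, $\rho_c=154$ g cm$^{-3}$, and a photon mean free path $l_\gamma=5\times10^{-3}$ cm. Then $\omega=6.56\times10^{-3}$ s$^{-1}$. The radiative conductivity is $k_\gamma=\frac43a_{\rm rad}cT_c^3l_\gamma=5.85\times10^{15}$ erg cm$^{-1}$ s$^{-1}$ K$^{-1}$. The ratio of the ceiling conductivity to $k_\gamma$ is at most
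\be
\delta(r)=\delta_{\max}\,e^{-r^2/r_\chi^2},\qquad
\delta_{\max}=39.3\,C\left(\frac{30\ {\rm GeV}}{m_\chi}\right)^{1/2}.
\ee
The quantity $\delta_{\max}$ replaces the estimate $\delta\sim10$ of Ref.~\cite{Bottino}. Since it is large, the flattening of the temperature profile must be treated to all orders in $\delta_{\max}$.

\section{WIMPs, helioseismology and the Boron neutrino flux}

We consider the response at {\it fixed structure}. The density, the composition, $k_\gamma$ and the total luminosity keep their standard values, while the temperature adjusts inside the cloud. We take $k_\gamma$ uniform there, and write the unperturbed profile as $T_0=T_c(1-r^2/\ell^2)$. A central energy generation rate $\epsilon_c\simeq17$ erg g$^{-1}$ s$^{-1}$ gives $\ell=(6k_\gamma T_c/\rho_c\epsilon_c)^{1/2}\simeq0.21R_\odot$.

Observations measure averages of the temperature, not its central value. Let $\overline{\Delta T}$ be the average of $T-T_0$ with a normalized weight proportional to $e^{-r^2/r_w^2}$.

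{\it vi) At fixed structure, any WIMP population that obeys (\ref{ceiling}) satisfies}
\be
\frac{|\overline{\Delta T}|}{T_c}\leq\frac{r_\chi^5}{\ell^2r_w^3}
\left(1+\frac{2r_\chi^2}{r_w^2}\right)^{-3/4}F(\delta_{\max}),\qquad
F(\delta)=-{\rm Li}_{5/2}(-\delta).
\label{solar}
\ee

To see this, regard $E=-dT/dr$ as a vector, with scalar product $(E,E')=\int EE'\,d^3r$. Define the operator $B$ by $L_\chi=4\pi r^2k_\gamma BE$. By (\ref{onsager}) and (\ref{ceiling}), $B$ is symmetric and $0\leq B\leq\delta(r)$.

A fixed total luminosity means $(1+B)E=E_0$, where $E_0=2T_cr/\ell^2$ is cut off far outside the cloud. Hence $E_0-E=ME_0$, with $M=1-(1+B)^{-1}$. Inversion reverses the order of positive operators, so
\[
0\leq M\leq f(r)\equiv\frac{\delta(r)}{1+\delta(r)} .
\]

Let $4\pi r^2E_w(r)$ be the fraction of the weight inside radius $r$. Integration by parts gives $\overline{\Delta T}=-(E_w,ME_0)$. The Cauchy--Schwarz inequality then yields
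\be
|\overline{\Delta T}|^2\leq(E_w,fE_w)\,(E_0,fE_0).
\label{CS}
\ee
The ingredients of the right side are
\[
E_w=\frac{r\,\varphi(r)}{3\pi^{3/2}r_w^3},\qquad
\varphi=3\int_0^1t^2e^{-t^2r^2/r_w^2}dt,\qquad
\int fr^2\,d^3r=\tfrac32\pi^{3/2}r_\chi^5F(\delta_{\max}).
\]

It remains to bound the mean of $\varphi^2$ with the weight $r^4f\,dr$. The function $\varphi^2$ decreases with $r$, while $fe^{r^2/r_\chi^2}$ increases. The mean can therefore only grow if we replace $f$ by $e^{-r^2/r_\chi^2}$. By Jensen's inequality, it is then at most
\[
3\int_0^1t^2\left(1+\frac{2t^2r_\chi^2}{r_w^2}\right)^{-5/2}dt=\left(1+\frac{2r_\chi^2}{r_w^2}\right)^{-3/2}.
\]
Inserting this in (\ref{CS}) proves (\ref{solar}).

We model the $^8$B source as a Gaussian with $r_w=0.045R_\odot$, and take its emissivity proportional to $T^{24}$. To first order, $\Delta\Phi_{\rm B}/\Phi_{\rm B}=24\,\overline{\Delta T}/T_c$. The resulting bounds are listed in Table~\ref{tabSun}; $F$ is a tabulated Fermi--Dirac integral \cite{MS}. They fall roughly as $m_\chi^{-5/2}$. All of them lie below the 12\% uncertainty of the standard solar model prediction \cite{B16}, although the margin is small at 30 GeV.

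At fixed composition, the squared isothermal sound speed is proportional to $T$. Averaged with the same weight, it changes by at most about 0.4\%. The helioseismic accuracy near the center quoted in Ref.~\cite{Bottino} is about 1\%.

\begin{table}
\caption{\label{tabSun}Upper bounds at fixed structure from Eq.~(\ref{solar}), with $r_w=0.045R_\odot$. The value $C=0.361$ applies to light targets and any scattering law. The value $C=0.46$ applies to constant cross sections and any targets.}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$C$&$m_\chi$ (GeV)&$r_\chi/R_\odot$&$\delta_{\max}$&$F$&$|\overline{\Delta T}|/T_c$&$|\Delta\Phi_{\rm B}|/\Phi_{\rm B}$\\ \hline
0.361&30&0.0197&14.2&6.3&$3.7\times10^{-3}$&8.8\%\\
&50&0.0153&11.0&5.4&$9.6\times10^{-4}$&2.3\%\\
&100&0.0108&7.8&4.3&$1.5\times10^{-4}$&0.35\%\\ \hline
0.46&30&0.0197&18.1&7.3&$4.3\times10^{-3}$&10.2\%\\
&50&0.0153&14.0&6.3&$1.1\times10^{-3}$&2.7\%\\
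&100&0.0108&9.9&5.1&$1.7\times10^{-4}$&0.41\%
\end{tabular}
\end{ruledtabular}
\end{table}

Equation (\ref{solar}) does not include hydrostatic readjustment or changes in nuclear burning, and we have not computed evolutionary models. Those of Ref.~\cite{Bottino} include both effects, for a local conductor with $\delta\sim10$. They give $^8$B reductions of 4.5\%, 1.3\% and 0.21\% at the three masses, about half of our bounds. Rescaling their 30 GeV value by $F(\delta_{\max})/F(10)$ suggests a maximum near 6\% in an evolved Sun. This last figure is an estimate, not a bound.

\section{Conclusions}

We have studied WIMP heat transport at all Knudsen numbers, under assumptions (a)--(c) of Section II. The results are the following.
\begin{itemize}
\item For heavy WIMPs, the transport is given exactly by Eq.~(\ref{exact}), for any scattering law and any radial temperature profile. For a parabolic profile, the SP formula is too large by the factor $12/5$ at long mean free path. For a constant cross section, the transition lies at $K_0=4\sqrt{m_i/(3\pi m_\chi)}$.
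\item The conductivity has a ceiling $Cn_\chi T_c/(m_\chi\omega)$ that does not depend on the size of the cross section. The sharp constant for heavy WIMPs is $5/(8\sqrt3)$. The constant $0.46$ covers constant cross sections at every mass and composition, and Eqs.~(\ref{general}) and (\ref{shape}) cover other interactions.
\item For a parabolic profile, the transport is bounded from both sides at every mass ratio. The fitted parameters of Refs.~\cite{Banks1,Banks2} can be replaced by the closed expressions (\ref{pred}), which also apply above 20 GeV.
\item At fixed structure, the ceiling implies the solar bound (\ref{solar}). The maximum of Ref.~\cite{Bottino} rested on an empirical interpolation for constant cross sections. The present bound needs no interpolation, and for light targets it holds whatever the dependence on velocity and momentum.
\end{itemize}
Within this setting, no choice of scattering law on light targets lets WIMPs above 30 GeV change the $^8$B flux by as much as the present solar model uncertainty.

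\appendix
\section{Collision integrals}

{\it Rates.} Consider one species and drop the index $i$. The WIMP velocities before and after a collision are $\bv G+\bv w$ and $\bv G+\bv w'$. The center--of--mass velocity $\bv G$ is Gaussian, with variance $a$ per component. The vector $\bv w=\sqrt b\,\bv z$ is independent of $\bv G$, with $\bv z$ a standard Gaussian proportional to the relative velocity. Finally, $|\bv w'|=|\bv w|$.

Let ${\sf E}$ denote the average over $\bv G$, $\bv z$ and a uniform direction of $\bv w'$. Then
\be
D(\psi)=\tfrac12{\sf E}\big[R\,(\Delta\psi)^2\big],\qquad
\Delta\psi=\psi(\bv G+\bv w)-\psi(\bv G+\bv w'),
\ee
where $R=4\pi n\,v_{\rm rel}(d\sigma/d\Omega)/\omega$. Put $\bv q=\bv w-\bv w'$ and $\bv e=(\bv w+\bv w')/2$, so that $\bv q\cdot\bv e=0$. The momentum relaxation rate is $\gamma=D(v_x)={\sf E}[Rq^2]/6$. For a constant cross section this gives (\ref{gamma}), since ${\sf E}|\bv z|^3=8\sqrt{2/\pi}$.

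With $\bv U=\bv G+\bv e$ and $Y=G^2+2\bv G\cdot\bv e+w^2-5$, we have
\begin{align*}
\Delta p_1&=2\bv G\cdot\bv q,&\Delta(v_kv_l)&=q_kU_l+q_lU_k,\\
\Delta[\bv v(v^2-5)]&=Y\bv q+2(\bv G\cdot\bv q)\bv U,&\Delta p_4&=4Y\,\bv G\cdot\bv q .
\end{align*}
We square these, sum over components, and average over $\bv G$:
\begin{center}
\begin{tabular}{ccc}
function&mean square&$\av{|\Delta|^2}_G/q^2$\\ \hline
$p_1$&6&$4a$\\
$v_kv_l-\frac13v^2\delta_{kl}$&10&$\frac{20}3a+2e^2$\\
$\bv v(v^2-5)$&30&$30a^2+8ae^2+b^2(z^2-5)^2$\\
$p_4$&120&$16a\,[10a^2+4ae^2+b^2(z^2-5)^2]$
\end{tabular}
\end{center}
Each $\nu_j$ is $3\gamma$ times the last column, averaged with the weight $Rq^2$, divided by the mean square. In particular $\nu_1=2a\gamma$ for every interaction.

For isotropic scattering with $R\propto|\bv z|^{d-5}$, this weight gives $z^2$ a $\chi^2$ distribution with $d$ degrees of freedom. The averages of $e^2$ and $(z^2-5)^2$ are then $bd/3$ and $e_d=2d+(d-5)^2$. This proves (\ref{rates}). Constant cross sections correspond to $d=6$, and Maxwell molecules to $d=5$. For $d=6$ these are collision integrals of the Chapman--Cowling type \cite{CC}.

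{\it Times.} We use Thomson's principle \cite{DS}, with Maxwell molecules as the reference. A comparison with Maxwell molecules has been used before to estimate spectral gaps \cite{BM}.

For each species choose a constant $R_M$ with the same $\gamma$ as $R$, so that $R=R_M|\bv z|/[\,|\bv z|\,]_5$. The corresponding operator $S_M$ is symmetric and rotation invariant, and it does not raise the degree of a polynomial. Hence $S_Mp_j=\nu_j^{(5)}p_j$. For any $\psi$, the Cauchy--Schwarz inequality gives
\[
\big(\nu_j^{(5)}\big)^2\av{p_j\psi}^2
=\Big(\tfrac12\sum_i{\sf E}[R_M\,\Delta p_j\,\Delta\psi]\Big)^2
\leq D(\psi)\;\tfrac12\sum_i{\sf E}\Big[\frac{R_M^2}{R}(\Delta p_j)^2\Big].
\]
The kernel $R_M^2/R$ has $d=4$. Its relaxation rate is $\gamma\,[\,|\bv z|\,]_5[1/|\bv z|\,]_5=32\gamma/(9\pi)$. With (\ref{inverse}), this proves (\ref{tau}).

{\it Proof of v).} The mean of $\nu_j^{(4)}$ and $\nu_j^{(6)}$ equals $\nu_j^{(5)}$ for $j=1,2$. It exceeds $\nu_j^{(5)}$ by $\sum\gamma b^2/10$ for $j=3$, and by $\sum4a\gamma b^2/10$ for $j=4$. The relative excess is at most $1/10$ in general, and at most $3/80$ when every $a_i\geq b_i$. By the arithmetic--geometric mean inequality, $\nu_j\tau_j$ and its bound from (\ref{tau}) are at most $\frac{32}{9\pi}(1.1)^2<1.37$ and $\frac{32}{9\pi}(83/80)^2<1.22$, respectively.

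For the ceiling, note that $\nu_3^{(4)}\leq\nu_3^{(5)}$, so $\kappa\leq80/(9\pi\nu_3^{(5)})$. We claim that $3\nu_1/8$ and $k_K$ are both at most $0.29\,\nu_3^{(5)}$. Taking $(c_1,c_2,c_4)=(\frac25,\frac15,\frac25)$ in (\ref{trial}) gives
\[
k_K\leq\sum_i\gamma_i\,(0.045+0.79a_i-0.72a_i^2+0.6a_i^3),
\]
while $\nu_3^{(5)}=\sum_i\gamma_i(1-\frac23a_i+\frac83a_i^2)$. It suffices to check the claim for each species. In units of $\gamma$, the two differences are
\[
\frac{87-283a+232a^2}{300}\qquad\text{and}\qquad
\frac35(1-a)\Big(a-\frac12\Big)^2+\frac{57-140a+176a^2}{600}.
\]
Both quadratics have negative discriminant, so the claim holds. Equation (\ref{general}) now gives $C^2\leq0.29\times20/(9\pi)<0.46^2$.

{\it Proof of (\ref{shape}).} For one species, normalize $\Gamma(|\bv z|)$ to be the average over directions of $R(1-\hat{\bv w}\cdot\hat{\bv w}')$. Then $\gamma=b[\Gamma]_5$, and the same average of $R\bv q$ is $\Gamma\bv w$.

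Put $p=p_3/2$ and $\bv Z(\bv G)=a^{-1}(\nabla p)(\bv G/\sqrt a)$. The components of $\nabla p$ are Hermite polynomials of degree two. Therefore the mean of $\bv Z$ at fixed $\bv v$ is $\nabla p(\bv v)$, and ${\sf E}Z^2=15/(2a^2)$. Gaussian integration by parts, first in $\bv v$ and then in $\bv w$, gives
\[
3b\av{p\psi}=b\av{\nabla p\cdot\nabla\psi}
={\sf E}[\bv Z\cdot\bv w\;\psi(\bv G+\bv w)]
=\tfrac12{\sf E}\Big[\frac R\Gamma\,\bv Z\cdot\bv q\;\Delta\psi\Big].
\]
By the Cauchy--Schwarz inequality, $9b^2\av{p\psi}^2\leq D(\psi)\,b\,[1/\Gamma]_5\,{\sf E}Z^2$. Since $D$ is additive over species, Eq.~(\ref{inverse}) yields
\[
\frac1\kappa\geq\sum_i\frac{6a_i^2\gamma_i}{5[\Gamma_i]_5[1/\Gamma_i]_5}
\geq\nu_1\,\min_i\frac{3a_i}{5[\Gamma_i]_5[1/\Gamma_i]_5}.
\]
The argument leading to (\ref{harm}), run with $J=0$, gives the ceiling $C^2=3\kappa\nu_1/16$. Together with the last inequality this proves (\ref{shape}).

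Self--collisions add to $S$ a nonnegative symmetric operator that annihilates $v^2$. With $J=0$ they leave the first term of (\ref{upper}) unchanged, and they can only lower the second. The bound therefore holds in their presence.

\begin{thebibliography}{99}
\bibitem{SP} D.~N. Spergel and W.~H. Press, Astrophys. J. {\bf 294}, 663 (1985).
\bibitem{Lopes} I.~P. Lopes and J. Silk, Phys. Rev. Lett. {\bf 88}, 151303 (2002); I.~P. Lopes, J. Silk and S.~H. Hansen, Mon. Not. R. Astron. Soc. {\bf 331}, 361 (2002).
\bibitem{Bottino} A. Bottino, G. Fiorentini, N. Fornengo, B. Ricci, S. Scopel and F.~L. Villante, Phys. Rev. D {\bf 66}, 053005 (2002).
\bibitem{FS} M.~T. Frandsen and S. Sarkar, Phys. Rev. Lett. {\bf 105}, 011301 (2010).
\bibitem{Taoso} M. Taoso, F. Iocco, G. Meynet, G. Bertone and P. Eggenberger, Phys. Rev. D {\bf 82}, 083509 (2010).
\bibitem{VS} A.~C. Vincent and P. Scott, JCAP {\bf 04}, 019 (2014).
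\bibitem{VSS} A.~C. Vincent, A. Serenelli and P. Scott, JCAP {\bf 08}, 040 (2015).
\bibitem{GR1} A. Gould and G. Raffelt, Astrophys. J. {\bf 352}, 654 (1990).
\bibitem{Nauenberg} M. Nauenberg, Phys. Rev. D {\bf 36}, 1080 (1987).
\bibitem{GR2} A. Gould and G. Raffelt, Astrophys. J. {\bf 352}, 669 (1990).
\bibitem{Banks1} H. Banks, S. Ansari, A.~C. Vincent and P. Scott, JCAP {\bf 04}, 002 (2022), arXiv:2111.06895.
\bibitem{Banks2} H. Banks, S. Beram, R. Reid and A.~C. Vincent, arXiv:2412.14342.
\bibitem{Lin} Y.-H. Lin, M.-R. Wu and S. Yun, arXiv:2611.16689.
\bibitem{Cercignani} C. Cercignani, J. Stat. Phys. {\bf 1}, 297 (1969).
\bibitem{GL} A. Gaudilli\`ere and C. Landim, Probab. Theory Relat. Fields {\bf 158}, 55 (2014).
\bibitem{Risken} H. Risken, {\it The Fokker--Planck Equation}, 2nd ed. (Springer, 1989).
\bibitem{GO} D. Gu\'ery-Odelin, F. Zambelli, J. Dalibard and S. Stringari, Phys. Rev. A {\bf 60}, 4851 (1999).
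\bibitem{Ford} I.~J. Ford, Z.~P.~L. Laker and H.~J. Charlesworth, arXiv:1506.00843.
\bibitem{AH} Y. Ali-Ha\"imoud, Phys. Rev. D {\bf 99}, 023523 (2019).
\bibitem{MS} J. McDougall and E.~C. Stoner, Phil. Trans. R. Soc. A {\bf 237}, 67 (1938).
\bibitem{B16} N. Vinyoles {\it et al.}, Astrophys. J. {\bf 835}, 202 (2017).
\bibitem{CC} S. Chapman and T.~G. Cowling, {\it The Mathematical Theory of Non-Uniform Gases}, 3rd ed. (Cambridge University Press, 1970).
\bibitem{DS} P.~G. Doyle and J.~L. Snell, {\it Random Walks and Electric Networks} (Mathematical Association of America, 1984).
\bibitem{BM} C. Baranger and C. Mouhot, Rev. Mat. Iberoam. {\bf 21}, 819 (2005).
\end{thebibliography}

\end{document}
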